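\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sD}{\mathscr{D}}
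\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dotU}{\dot{\mathbf{U}}}
\newcommand{\dotu}{\dot{\mathbf{u}}}
\newcommand{\Vect}{\mathit{Vect}}
\newcommand{\sVect}{\mathit{sVect}}

\title[A criterion for log-modularity]{A complete criterion for log-modularity of quantum groups, in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quantum group of a connected reductive group, at any root of unity, over an algebraically closed field of any characteristic. We show that its de-equivariantization along the Tannakian center is a finite braided tensor category, compute the M\"uger center of that category, and classify its pivotal and ribbon structures. The outcome is a necessary and sufficient condition for log-modularity, expressed by two signs on a sublattice of the character lattice. When the condition fails, the quantum group has no log-modular braided quotient of any kind. We work out the condition for every almost simple group at every order.
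\end{abstract}

\maketitle

\section{Introduction}

The question addressed here is which small quantum groups are modular. The difficulties can already be seen in rank one, at a complex root of unity of order $\ell$.

For $\SL_2$ and even $\ell$, de-equivariantization along the quantum Frobenius turns the representations of the big quantum group into a modular category \cite{CGR,N1}. For $\PGL_2$ and $8\mid\ell$ the same procedure gives a non-degenerate category, but the usual ribbon structure does not descend to it \cite[\S 10.4]{N1}. One may then ask whether there is some other ribbon structure, or some other modular quotient. We will see that there is neither, and we will answer the same questions for all groups and all parameters.

\begin{definition}[\cite{CG}]
A braided tensor category is \emph{log-modular} if it is finite and non-degenerate, and admits a ribbon structure.
\end{definition}

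Let $k$ be an algebraically closed field and $G$ a connected reductive group, with character lattice $X$, root lattice $Q$, and sum of positive roots $2\rho$. Let $q:X\times X\to k^\times$ be a quantum parameter of finite order (Section~\ref{sect:param}), and let $\rep G_q$ be the braided category of finite-dimensional $X$-graded representations of Lusztig's divided power algebra. Put
\[
X^{\M}=\{\mu\in X: q(\mu,\lambda)^2=1\text{ for all }\lambda\in X\},\qquad
\Lambda=\{\mu\in X^{\M}:q(\mu,\mu)=1\},
\]
and for a root $\gamma$ let $l_\gamma$ be the order of $q(\gamma,\gamma)$. The M\"uger center of $\rep G_q$ has a largest Tannakian subcategory $\rep\Pi$, the Tannakian center (Proposition~\ref{prop:tann}). Our object of study is the de-equivariantization
\[
(\rep G_q)_\Pi=\{\text{finitely presented $\cO(\Pi)$-modules in }\Ind\rep G_q\}.
\]

\begin{theorem}[{\ref{prop:D}, \ref{thm:equiv}, \ref{thm:twists}}]\label{thm:main}
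For all $k$, $G$ and $q$ as above, the following hold.
\begin{enumerate}
\item[(a)] $(\rep G_q)_\Pi$ is a finite, integral, braided tensor category of Frobenius--Perron dimension $[X:\Lambda]\prod_{\gamma>0}l_\gamma^2$.
\item[(b)] Its M\"uger center is $\Vect$ if $\Lambda=X^{\M}$, and is $\sVect$ otherwise.
\item[(c)] Its pivotal structures are in bijection with the characters $z:X/Q\to k^\times$ such that $z(\mu)=q(2\rho,\mu)$ for all $\mu\in\Lambda$. The ribbon structures correspond to those $z$ with $z^2=1$.
\item[(d)] It is log-modular if and only if
\begin{enumerate}
\item[(M1)] $q(\mu,\mu)=1$ for all $\mu\in X^{\M}$, and
\item[(M2)] $q(2\rho,\mu)=1$ for all $\mu\in X^{\M}\cap(Q+2X)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By integrality, $(\rep G_q)_\Pi$ is the representation category of a quasi-Hopf algebra of the dimension in (a) \cite[Proposition 6.1.14]{EGNO}. The values occurring in (M1) and (M2) are signs. So \emph{in characteristic $2$ the category $(\rep G_q)_\Pi$ is log-modular for every $G$ and $q$}, with a unique ribbon structure. In any characteristic, (M2) is automatic if $\rho\in X$.

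The two conditions are not an artifact of the construction.

\begin{theorem}[\ref{thm:unique}]\label{thm:intro2}
There is a surjective braided tensor functor from $\rep G_q$ to a log-modular category if and only if {\rm (M1)} and {\rm (M2)} hold. The target is then equivalent to $(\rep G_q)_\Pi$.
\end{theorem}

Theorem~\ref{thm:table} evaluates the criterion for all almost simple groups, at the standard complex parameter of any order $\ell$. Here are some sample entries. Types $G_2$, $F_4$, $E_6$ and $E_8$ are log-modular at every $\ell$. So is $\SL_n$, unless $n\equiv 2\bmod 4$ and $\ell$ is odd. For even $n$, the group $\PGL_n$ is log-modular exactly when $2$ divides $\ell$ to no higher a power than it divides $n$. In every type the simply-connected group is log-modular if $4\mid\ell$, and the adjoint group is log-modular if $4\nmid \ell$.

\subsection{Comparison with earlier results}

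Negron \cite[Theorem 1.2]{N1} proved log-modularity over $\mathbb{C}$ for almost simple, simply-connected $G$, at even order, assuming that $q$ is trivial on $X^{\M}\times X^{\M}$. This assumption implies (M1), and $\rho\in X$ gives (M2).

The strongest result that we know of is in the sequel \cite{N2}, which treats semisimple groups in characteristic $0$. In that setting it establishes part (a), computes the Tannakian center by means of the lattices $X^{\M}$ and $\Lambda$, and observes that modularity requires the Tannakian and M\"uger centers to agree. It proves modularity when $G$ is simply-connected and twice the lacing number divides the order of $q$. Other families of factorizable and modular examples are constructed in \cite{LO,GLO,LW}. Ribbon structures on Drinfeld doubles and centers are classified in \cite{KR,Sh}, and this is applied to quantum groups and supergroups in \cite{LW,LS}. For semisimplified quantum groups, the analogous question is studied in \cite{Saw}.

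To our knowledge, parts (c) and (d) and Theorem~\ref{thm:intro2} are new already for semisimple groups over $\mathbb{C}$, as is the completeness of the table in Theorem~\ref{thm:table}. The passage to all reductive groups and all characteristics is new for parts (a) and (b) as well.

Our proofs do not require knowing the group scheme $\Pi$. For semisimple $G$ in characteristic $0$ it is the dual group of \cite{N1,N2}, so our category is the one studied there. We make no claim about the structure of $\Pi$ in the other cases.

\subsection{Methods and their sources}

We avoid the quantum Frobenius homomorphism, and with it all restrictions at small orders. Instead we take the small quantum group to be the algebra spanned by the coefficients of the $R$-matrix, in the spirit of Radford \cite{Rad}. Its invariant vectors of weight in $X^{\M}$ are then exactly the vectors with trivial double braiding, and this makes its normality in the big quantum group formal. The comparison of $(\rep G_q)_\Pi$ with a toral de-equivariantization follows the plan of Arkhipov and Gaitsgory \cite{AG}, see also \cite{BN,N1}. The use of the Steinberg module to prove exactness of induction goes back to \cite{APW}, and appears at arbitrary order in characteristic $0$ in \cite{N3}. The necessity of (M2) comes from a computation of the tensor automorphisms of the toral de-equivariantization functor (Lemma~\ref{lem:aut}).

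\section{Preliminaries}

\subsection{Braided tensor categories}\label{sect:cats}

We follow \cite{EGNO}. Tensor functors are exact and $k$-linear. Such a functor is \emph{surjective} if every object of the target is a subquotient of an object in the image. We write $c^2_{V,W}=c_{W,V}c_{V,W}$, and call $V$ \emph{transparent} if $c^2_{V,W}=1$ for all $W$. The transparent objects form the M\"uger center, and the category is \emph{non-degenerate} if each of them is a sum of copies of $\one$.

A \emph{twist} is a natural automorphism $\theta$ of the identity with $\theta_{V\ot W}=(\theta_V\ot\theta_W)c^2_{V,W}$. Composition with the Drinfeld morphism is a bijection from twists to pivotal structures \cite[\S 8.10]{EGNO}. If $\theta$ is a twist, the rule $\theta^\dagger_{V^*}=(\theta_V)^*$ defines another one, and $\theta$ is a \emph{ribbon structure} if $\theta^\dagger=\theta$.

The modules over a transparent commutative algebra $B$ in the $\Ind$-category form a braided monoidal category under $\ot_B$, and the free module functor is braided monoidal.

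\subsection{Quantum parameters}\label{sect:param}

Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots of $G$, and let $w_0$ be the longest element of the Weyl group. Fix Weyl invariant positive integers $d_\gamma$, for $\gamma\in\Phi$, which symmetrize the Cartan matrix. Fix also a root of unity $\xi\in k$, and put $q_\gamma=\xi^{d_\gamma}$. The $d_\gamma$ may be rescaled on each component of the Dynkin diagram, so the components can carry unrelated roots of unity.

\begin{definition}
A \emph{quantum parameter} is a symmetric bicharacter $q:X\times X\to k^\times$ of finite order such that
\begin{equation}\label{eq:q}
q(\alpha,\lambda)=q_\alpha^{\langle\alpha^\vee,\lambda\rangle}\qquad(\alpha\in\Delta,\ \lambda\in X).
\end{equation}
\end{definition}

By \eqref{eq:q}, $q$ is invariant under the simple reflections. Hence \eqref{eq:q} holds for all roots, and $l_\gamma$ is the order of $q_\gamma^2$. We write $K$ for the character $\lambda\mapsto q(2\rho,\lambda)$ of $X$.

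Both $K$ and $\mu\mapsto q(\mu,\mu)$ restrict to homomorphisms $X^{\M}\to\{\pm1\}$. So $\Lambda$ is a sublattice of index at most $2$ in $X^{\M}$. It has finite index in $X$, since $q$ has finite order, and by \eqref{eq:q} it contains $l_\gamma\gamma$ for every root $\gamma$.

Since $l_\delta\delta\in X^{\M}$, the integer $\langle\gamma^\vee,l_\delta\delta\rangle$ is divisible by $l_\gamma$ for all roots $\gamma,\delta$. So the $l_\gamma\gamma$ form a reduced root system with the same Weyl group as $\Phi$. Put
\[
\rho_l=\tfrac12\sum_{\gamma\in\Phi^+}(l_\gamma-1)\gamma,\qquad D=\prod_{\gamma\in\Phi^+}l_\gamma .
\]
Then $\langle\alpha^\vee,\rho_l\rangle=l_\alpha-1$ for $\alpha\in\Delta$, and $w_0\rho_l=-\rho_l$.

\subsection{Integral forms and the category $\rep G_q$}\label{sect:lusztig}

Let $\cA=\Z[v^{\pm1}]$, mapped to $k$ by $v\mapsto\xi$. We use the following facts from \cite{L}. Our $K_\nu$ is written $\tilde K_\nu$ there.

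\smallskip
(L1) \cite[Chapters 1, 3]{L}. Let $\bff$ be the divided power $\cA$-form of the positive part of the quantum group. It is graded by $\Z_{\ge0}\Delta$. It has a twisted coproduct $r:\bff\to\bff\ot\bff$, a non-degenerate symmetric $\mathbb{Q}(v)$-valued form with $(f,gh)=(r(f),g\ot h)$, and an anti-automorphism $\sigma$ which preserves the form. There are algebra maps $f\mapsto f^\pm$ to the quantum group, which send the generators to the $E_\alpha$ and to the $F_\alpha$ respectively. The coproducts of $f^+$ and $f^-$ are obtained from $r(f)$ and from its flip by inserting grouplikes $K_\nu$ and powers of $v$. For homogeneous $f$, the antipode $S(f^\pm)$ is $\sigma(f)^\pm$ times a grouplike and a unit of $\cA$, and $S^2$ is conjugation by $K_{2\rho}^{-1}$.

\smallskip
(L2) \cite[\S\S 1.4, 38.2, 41.1]{L}, \cite[Theorem 6.7]{L90}. Fix a reduced expression $w_0=s_1\cdots s_N$, where $s_j$ is the reflection in $\alpha_j\in\Delta$. Let $T_j$ be the braid operator $T'_{\alpha_j,-1}$, and put $\gamma_j=s_1\cdots s_{j-1}\alpha_j$ and $E_{\gamma_j}^{(m)}=T_1\cdots T_{j-1}(E_{\alpha_j}^{(m)})$. The elements $f_n$, $n\in\Z_{\geq0}^N$, defined by $f_n^+=E_{\gamma_1}^{(n_1)}\cdots E_{\gamma_N}^{(n_N)}$ form an orthogonal $\cA$-basis of $\bff$, and
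\[
(f_n,f_n)^{-1}=h_n:=\prod_{j=1}^N\prod_{s=1}^{n_j}\big(1-v^{-2sd_{\gamma_j}}\big).
\]
Call $n$ \emph{restricted} if $n_j<l_{\gamma_j}$ for all $j$. These are exactly the $n$ for which $h_n$ is nonzero in $k$.

\smallskip
(L3) \cite[Chapters 23, 31]{L}. The modified quantum group $\dotU$ over $k$ has the basis $\{f_m^-f_n^+1_\lambda\}$, with $\lambda\in X$, and also the basis $\{f_m^+f_n^-1_\lambda\}$. Its finite-dimensional unital modules form the tensor category $\rep G_q$. For dominant $\lambda$ there is a Weyl module $V(\lambda)$, obtained by specializing an $\cA$-form of the generic simple module. It is generated by a vector of highest weight $\lambda$ and has Weyl's character.

\smallskip
(L4) \cite[Chapters 4, 32]{L}. The category $\rep G_q$ is braided by
\begin{equation}\label{eq:c}
c_{V,W}(x\ot w)=q(\mu,\lambda)^{-1}\sum_n c_n\, f_n^-w\ot f_n^+x\qquad(x\in V_\mu,\ w\in W_\lambda).
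\end{equation}
Here $c_0=1$, and $c_n$ is $h_n$ times a sign and a power of $\xi$. So $c_n\neq0$ if and only if $n$ is restricted. The braiding axioms follow from \eqref{eq:q} and from the identities \cite[4.1.2, 4.2.2]{L} for the quasi-$R$-matrix, which hold in the tensor powers of the integral form.

\section{The modified small quantum group}

\subsection{The algebra $\dotu$}

Let $\ff\subset k\ot_{\cA}\bff$ be the span of the $f_n$ with $n$ restricted. It has dimension $D$. We write $\ff_{>0}$ for its part of positive degree. Let $\dotu\subset\dotU$ be the span of the elements $f^-g^+1_\lambda$, with $f,g\in\ff$ and $\lambda\in X$.

\begin{lemma}\label{lem:u}
The subspace $\ff$ is a subalgebra and a subcoalgebra. The subspace $\dotu$ is a subalgebra, stable under the coproduct and antipode, and is also spanned by the $g^+f^-1_\lambda$. Its finite-dimensional unital modules form a tensor category $\rep\dotu$, braided by \eqref{eq:c}.
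\end{lemma}

\begin{proof}
Let $\bff^\vee$ be the $\cA$-lattice dual to $\bff$, as in the integral form of \cite{DP}. By (L1) it is stable under the product, under $r$, and under $\sigma$. By (L2) it has the basis $\{h_nf_n\}$. So $\bff^\vee\subset\bff$, and $\ff$ is the image of $k\ot_{\cA}\bff^\vee$. This gives the first claim.

Let $H^\pm$ be the $\cA$-algebra generated by $(\bff^\vee)^\pm$ and the $K_\nu$, $\nu\in Q$. By (L1) it is a Hopf algebra. The Drinfeld pairing $\tau$ between the two Borel subalgebras agrees with $(\ ,\ )$ up to signs and powers of $v$, so $\tau(H^+,H^-)\subset\cA$. For $a\in H^+$ and $b\in H^-$ we have, in Sweedler notation,
\[
ab=\sum\tau(a_1,b_1)\tau(a_3,Sb_3)\,b_2a_2,\qquad ba=\sum\tau(a_1,Sb_1)\tau(a_3,b_3)\,a_2b_2
\]
\cite[Lemma 2.1.3]{Tan}. Hence $H^+H^-=H^-H^+$ is a Hopf algebra over $\cA$. Specializing to $k$ gives the claims on $\dotu$. Finally, only restricted $n$ contribute to \eqref{eq:c}. So the identities behind (L4) take place in the tensor powers of $\dotu$.
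\end{proof}

The restriction functor $\rep G_q\to\rep\dotu$ is braided, and we omit it from the notation. The module $\dotu1_\lambda$ has dimension $D^2$ and represents the functor $V\mapsto V_\lambda$. In particular it is projective.

A homogeneous vector is called \emph{highest} if it is killed by $\ff^+_{>0}$, and \emph{lowest} if it is killed by $\ff^-_{>0}$. Let $M(\lambda)$ and $M'(\lambda)$ be the universal $\dotu$-modules generated by a highest and by a lowest vector of weight $\lambda$. They are free of rank one over $\ff^-$ and over $\ff^+$ respectively, and their endomorphisms are scalars.

\begin{lemma}\label{lem:gen}
Suppose that $V$ is generated by a highest vector $x$, and $W$ by a lowest vector $w$. Then $x\ot w$ generates $V\ot W$, and $w\ot x$ generates $W\ot V$. In particular $M(\lambda)\ot M'(\mu)\cong\dotu1_{\lambda+\mu}$.
\end{lemma}

\begin{proof}
For homogeneous $f\in\ff$, the vector $f^+(x\ot w)$ is a nonzero multiple of $x\ot f^+w$. So the submodule generated by $x\ot w$ contains $x\ot W$. For homogeneous $w'\in W$, the vector $f^-(x\ot w')$ is a nonzero multiple of $f^-x\ot w'$, plus terms in $g^-x\ot W$ with $g$ of smaller degree than $f$. Induction on the degree shows that the submodule is everything. The other order is the same, and the last claim follows by counting dimensions.
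\end{proof}

\subsection{A projective object from the Steinberg module}

\begin{proposition}\label{prop:P}
There is an object $P$ in $\rep G_q$ with the following properties.
\begin{enumerate}
\item $P\cong\dotu1_0$ as a $\dotu$-module.
\item $P$ has a $\dotu$-submodule isomorphic to $M'(-2\rho_l)$.
\item For dominant $\lambda$, $P\ot V(\lambda)$ has a $\dotu$-submodule isomorphic to $M(2\rho_l+\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coroots are integral on $X+\Z\rho_l\subset X\ot\mathbb{Q}$, and we work with this larger lattice for the moment. We do not use the braiding, so $q$ need not be extended. Let $St=V(\rho_l)$, with generator $x$. The weight $\rho_l+\rho$ is half the sum of the $l_\gamma\gamma$, $\gamma\in\Phi^+$. So the character of $St$ is the quotient of the Weyl denominators of $\{l_\gamma\gamma\}$ and $\Phi$, and $\dim St=D$.

Let $t\in\ff$ be the monomial $f_n$ with $n_j=l_{\gamma_j}-1$ for all $j$. It spans the top degree of $\ff$. A finite-dimensional braided Hopf algebra has a one-dimensional space of left integrals \cite{Tak}, so the only elements of $\ff$ killed by $\ff_{>0}$ are the multiples of $t$. As $\ff_{>0}$ is nilpotent, every nonzero left ideal of $\ff$ contains $t$.

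The braid operators act on the $\cA$-form of $St$, compatibly with their action on the algebra \cite[\S\S 5.2, 37.1, 41.2]{L}. Put $x_j=T_1\cdots T_jx$ and $m=l_{\alpha_j}-1=\langle\alpha_j^\vee,\rho_l\rangle$. Up to units of $\cA$ we have $T_jx=F_{\alpha_j}^{(m)}x$, hence $E_{\alpha_j}^{(m)}T_jx=x$. Applying $T_1\cdots T_{j-1}$ gives $E_{\gamma_j}^{(m)}x_j=x_{j-1}$. Thus $t^+x_N$ is a unit multiple of $x$, and this remains true over $k$. It follows that the annihilator of $x_N$ in $\ff^+$ is zero. The vector $x_N$ has the lowest weight $-\rho_l$, so a dimension count gives $St\cong M'(-\rho_l)$ over $\dotu$.

Let $St'$ be the twist of $St$ by the Chevalley involution $f^\pm\mapsto f^\mp$, $1_\lambda\mapsto1_{-\lambda}$. Then $St'\cong M(\rho_l)$ over $\dotu$. Take $P=St'\ot St$. Lemma~\ref{lem:gen} gives (1). In particular the weights of $P$ lie in $Q$, so $P$ belongs to $\rep G_q$ for the original lattice $X$.

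A tensor product of highest vectors is highest, and by (L1) it is free under $\ff^-$ as soon as one factor is. The same holds for lowest vectors and $\ff^+$. This gives (2) and (3).
\end{proof}

\section{The M\"uger center of $\rep G_q$}

For $V$ in $\rep\dotu$, let $V^{\M}$ be the span of the vectors which are both highest and lowest and have weight in $X^{\M}$. Let $V^\Lambda\subset V^{\M}$ be the part with weights in $\Lambda$.

\begin{lemma}\label{lem:transp}
For $x\in V$ the following are equivalent:
\begin{enumerate}
\item $x\in V^{\M}$;
\item $c^2(x\ot w)=x\ot w$ for all $W$ in $\rep\dotu$ and $w\in W$;
\item $c^2(x\ot w)=x\ot w$ for all $W$ in $\rep G_q$ and $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:c} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3). Since $c^2$ preserves weights, we may take $x$ homogeneous, of weight $\mu$.

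Let $w$ generate a copy of $M(\lambda)$ inside an object $W$ of $\rep G_q$. By Proposition~\ref{prop:P}(3), $\lambda$ can be $2\rho_l$ plus any dominant weight, and such $\lambda$ generate $X$. As $w$ is highest, $c_{W,V}(w\ot x)=q(\lambda,\mu)^{-1}x\ot w$. So (3) says that $c_{V,W}(x\ot w)=q(\lambda,\mu)w\ot x$, that is,
\[
\sum_{n\text{ restricted}}c_n\,f_n^-w\ot f_n^+x=q(\lambda,\mu)^2\,w\ot x .
\]
The $f_n^-w$ are linearly independent and the $c_n$ are nonzero. Hence $x$ is highest and $q(\lambda,\mu)^2=1$, so that $\mu\in X^{\M}$.

Now let $w$ generate the submodule of Proposition~\ref{prop:P}(2). By what we have just shown, $c^2(x\ot w)=\sum c_nf_n^-x\ot f_n^+w$. The $f_n^+w$ are linearly independent, so $x$ is lowest.
\end{proof}

\begin{lemma}\label{lem:normal}
If $V$ is in $\rep G_q$, then $V^{\M}$ and $V^\Lambda$ are subobjects of $V$ in $\rep G_q$.
\end{lemma}

\begin{proof}
For $W$ in $\rep G_q$, consider the morphism $V\to V\ot W\ot W^*$ adjoint to $c^2_{V,W}-1$. By Lemma~\ref{lem:transp}, $V^{\M}$ is the intersection of the kernels of these morphisms, and so it is a subobject.

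Let $x\in V^{\M}$ and $\alpha\in\Delta$, and suppose $l_\alpha\nmid n$. Then $l_\alpha>1$, so $E_\alpha\in\ff^+$, and the quantum integer $[n]_{q_\alpha}$ is nonzero. Since $E_\alpha^{(n-1)}x\in V^{\M}$, we get $[n]_{q_\alpha}E_\alpha^{(n)}x=E_\alpha E_\alpha^{(n-1)}x=0$. The same holds for $F_\alpha^{(n)}$. So the only divided powers acting nontrivially on $V^{\M}$ have degrees in $\Z l_\alpha\alpha\subset\Lambda$, and these preserve $V^\Lambda$.
\end{proof}

\begin{lemma}\label{lem:line}
For each $\mu\in X^{\M}$ there is a one-dimensional $\dotu$-module $k_\mu$ of weight $\mu$, and it is transparent.
\end{lemma}

\begin{proof}
Let $L$ be the simple quotient of $M(\mu)$, with highest vector $x$. Let $x^*\in L^*$ be the vector of weight $-\mu$ with $x^*(x)=1$. It is lowest, and it generates the simple module $L^*$. For $W$ in $\rep\dotu$ consider the morphism
\[
(\mathrm{ev}\ot1)\circ\big(1\ot(c^2_{L,W}-1)\big):L^*\ot L\ot W\to W .
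\]
By \eqref{eq:c}, $c^2(x\ot w)$ is $x\ot w$ plus terms whose first factor has lower weight. So the morphism kills $x^*\ot x\ot W$. Its adjoint $L^*\ot L\to W\ot W^*$ therefore kills $x^*\ot x$, and is zero by Lemma~\ref{lem:gen}. Thus $L$ is transparent. By Lemma~\ref{lem:transp} we have $L=L^{\M}$, so $L=kx$.
\end{proof}

By Lemma~\ref{lem:transp}, the M\"uger center of $\rep G_q$ consists of the $V$ with $V=V^{\M}$. We let $\sE$ be the tensor subcategory of those $V$ with $V=V^\Lambda$.

\section{Finiteness and non-degeneracy of $(\rep G_q)_\Pi$}

\subsection{De-equivariantization along the torus}

The restriction of $q$ to $\Lambda$ is alternating, with values $\pm1$. Using an ordered basis of $\Lambda$, choose a bicharacter $\kappa$ on $\Lambda$ with $\kappa(\mu,\nu)\kappa(\nu,\mu)^{-1}=q(\mu,\nu)$. Then
\[
B=\bigoplus_{\mu\in\Lambda}k_\mu=\bigoplus_{\mu\in\Lambda}kb_\mu,\qquad b_\mu b_\nu=\kappa(\mu,\nu)b_{\mu+\nu},
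\]
is a transparent commutative algebra in $\Ind\rep\dotu$. (Algebras of this kind are studied in general in \cite{SY}.) On a $B$-module $N$, the element $b_\mu$ gives bijections $N_\lambda\to N_{\lambda+\mu}$, which commute up to sign with the homogeneous elements of $\ff^\pm$.

Let $\sD$ be the category of $B$-modules with finite-dimensional weight spaces. We have the braided monoidal functors
\[
dE:\rep\dotu\to\sD,\quad V\mapsto B\ot V,\qquad\text{and}\qquad\pi:\rep G_q\to\rep\dotu\overset{dE}{\to}\sD .
\]
Both are exact and faithful.

\begin{proposition}\label{prop:D}
The category $\sD$ is a finite, integral, braided tensor category of Frobenius--Perron dimension $[X:\Lambda]D^2$. Its M\"uger center is $\Vect$ if $\Lambda=X^{\M}$, and is $\sVect$ otherwise.
\end{proposition}

\begin{proof}
Clearly $\sD$ is abelian. Every object $N$ is free as a graded $B$-module, of finite rank $\rk N=\sum_{\lambda\in X/\Lambda}\dim N_\lambda$. Hence $\ot_B$ is biexact, the rank is additive and multiplicative, all objects have finite length, and the unit $B$ is simple. Let $R=\bigoplus_\lambda dE(\dotu1_\lambda)$, the sum being over representatives of $X/\Lambda$. Then $\Hom(R,N)=\bigoplus_\lambda N_\lambda$ has dimension $\rk N$, so $R$ is a projective generator.

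In particular every $N$ is the cokernel of a map $g:dE(V_1)\to dE(V_0)$ between dualizable objects. By biexactness, $\Hom(L\ot_BN,L')\cong\Hom(L,L'\ot_B\ker g^*)$, naturally in $L$ and $L'$ and compatibly with tensoring on the left. So $\ker g^*$ is a dual of $N$, and $\sD$ is a finite tensor category.

The rank is a positive character of the Grothendieck ring, so it is the Frobenius--Perron dimension. The projective cover of a simple object $L$ occurs $\rk L$ times in $R$. Therefore $\sD$ has dimension $\rk R=[X:\Lambda]D^2$.

An object $N$ is transparent if and only if it has trivial double braiding with every $dE(W)$. Under the identification $N\ot_BdE(W)\cong N\ot W$, that double braiding is $c^2_{N,W}$. So by Lemma~\ref{lem:transp}, $N$ is transparent if and only if its weights lie in $X^{\M}$ and $\ff^\pm_{>0}$ acts by zero. Such an $N$ is a direct sum of the invertible objects $dE(k_\mu)$, indexed by $\mu\in X^{\M}/\Lambda$. If $\mu\notin\Lambda$, then $dE(k_\mu)$ has self-braiding $q(\mu,\mu)^{-1}=-1\neq1$. This gives the M\"uger center.
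\end{proof}

\begin{proposition}\label{prop:tann}
The category $\sE$ is Tannakian, and contains every Tannakian subcategory of the M\"uger center of $\rep G_q$.
\end{proposition}

\begin{proof}
For $\mu\in\Lambda$ we have $dE(k_\mu)\cong\one$. So $\pi$ restricts to a symmetric fiber functor $\sE\to\Vect\subset\sD$.

Suppose that $V$ is transparent and has a weight $\mu\notin\Lambda$. Then $\operatorname{char}k\ne2$, and there is a surjection of $\dotu$-modules $V\to k_\mu$ onto a line with self-braiding $-1$. So the quotient of $V^{\ot n}$ by the images of the maps $1+c_{i,i+1}$ is nonzero for every $n$. In a Tannakian category this quotient is an exterior power, and vanishes for large $n$.
\end{proof}

We write $\sE=\rep\Pi$, where $\Pi$ is the automorphism group scheme of the fiber functor $\pi|_{\sE}$.

\subsection{Identification with $(\rep G_q)_\Pi$}

\begin{theorem}\label{thm:equiv}
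There is a braided monoidal equivalence $(\rep G_q)_\Pi\simeq\sD$ which identifies the free module functor with $\pi$. The functor $\pi$ is surjective.
\end{theorem}

Let $I:\Ind\sD\to\Ind\rep G_q$ be the right adjoint of $\pi$. It commutes with filtered colimits, since $\pi$ preserves compact objects. By rigidity we have the projection formula $I(N\ot\pi V)\cong I(N)\ot V$.

\begin{lemma}\label{lem:exact}
The functor $I$ is exact and faithful.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:P}(1), $\pi P$ is projective. So $N\ot\pi P$ is projective and injective for every $N$ in $\sD$ \cite[Propositions 4.2.12, 6.1.3]{EGNO}. Any short exact sequence in $\sD$ thus splits after tensoring with $\pi P$. By the projection formula, $I(-)\ot P$ is exact on $\sD$. Hence $I$ is exact on $\sD$, and by passage to filtered colimits it is exact on $\Ind\sD$.

It remains to see that $I(L)\neq0$ for each simple $L$ in $\sD$. Since $\ff_{>0}$ is nilpotent, $L$ has a nonzero highest vector. Multiplying by $b_\mu$, with $\mu\in\Lambda$ a large multiple of $2\rho$, we may assume that its weight is $2\rho_l+\lambda$ with $\lambda$ dominant. Then $L$ is a quotient of $dE(M(2\rho_l+\lambda))$. By Proposition~\ref{prop:P}(3), $L$ is a subquotient of $\pi V$, for $V=P\ot V(\lambda)$. So $L\ot\pi P$ is a subquotient of $\pi(V\ot P)$, and being projective and injective it is a direct summand. By adjunction, $I(L)\ot P\cong I(L\ot\pi P)\neq0$.
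\end{proof}

\begin{lemma}\label{lem:O}
The algebra $I(\one)$ is isomorphic to $\cO(\Pi)$.
\end{lemma}

\begin{proof}
For $V$ in $\rep G_q$ we have
\[
\Hom_{\sD}(\one,\pi V)=\Hom_{\dotu}(k,B\ot V)=\bigoplus_{\mu\in\Lambda}\Hom_{\dotu}(k_{-\mu},V)=V^\Lambda .
\]
By Lemma~\ref{lem:normal}, every map $\one\to\pi V$ therefore factors through $\pi(V^\Lambda)$, where $V^\Lambda$ is a subobject of $V$ lying in $\sE$. Dually, every map $\pi V\to\one$ factors through $\pi V'$, for a quotient $V'$ of $V$ lying in $\sE$. By adjunction, every map $V\to I(\one)$ factors through an object of $\sE$, so $I(\one)$ lies in $\Ind\sE$. It is thus the algebra obtained by applying to $k$ the right adjoint of the fiber functor $\Ind\rep\Pi\to\Ind\Vect$. That algebra is $\cO(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Write $\cO=\cO(\Pi)$. By Lemma~\ref{lem:O} and the projection formula, the monad $I\pi$ is $\cO\ot-$. By Lemma~\ref{lem:exact} and Beck's theorem, $I$ is an equivalence from $\Ind\sD$ to the category of all $\cO$-modules. Its inverse is its left adjoint
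\[
N\mapsto\one\ot_{\pi\cO}\pi N,
\]
formed using the counit $\pi\cO\to\one$. This is base change along a map of transparent commutative algebras, so it is braided monoidal. It sends $\cO\ot V$ to $\pi V$.

Finitely presented modules thus correspond to cokernels of maps $\pi V_1\to\pi V_0$, and these lie in $\sD$. Conversely, the counit $\pi IN\to N$ is an epimorphism because $I$ is faithful. So each object of $\sD$ is a quotient of some $\pi V_0$. Applying this again to the kernel shows that it is a cokernel of the required form.
\end{proof}

Proposition~\ref{prop:D} and Theorem~\ref{thm:equiv} prove parts (a) and (b) of Theorem~\ref{thm:main}.

\section{Pivotal and ribbon structures}

We let a character $z$ of $X$ act on $V_\lambda$ by the scalar $z(\lambda)$. Let $Q'\subset Q$ be the span of the roots $\gamma$ with $l_\gamma>1$. Since $Q'$ is also the span of the degrees occurring in $\ff$, the character $z$ commutes with $\dotu$ if and only if it is trivial on $Q'$.

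\subsection{Tensor automorphisms of $dE$}

\begin{lemma}\label{lem:aut}
Every tensor automorphism of the identity functor of $\rep\dotu$ is a character of $X/Q'$. Every tensor automorphism of $dE$ is equal to $dE(z)$ for a unique character $z$ of $X/Q'$.
\end{lemma}

\begin{proof}
Let $\eta$ be a tensor automorphism of the identity. It acts by scalars on $M(\lambda)$ and on $M'(0)$. So it acts by a scalar $z(\lambda)$ on $M(\lambda)\ot M'(0)\cong\dotu1_\lambda$. Every vector of weight $\lambda$ in any module is the image of $1_\lambda$ under a morphism, so $\eta$ acts on it by $z(\lambda)$. Monoidality of $\eta$ says that $z$ is a character, and $\dotu$-linearity says that $z$ is trivial on $Q'$.

Now let $\eta$ be a tensor automorphism of $dE$. For $x\in V$ write
\[
\eta_V(1\ot x)=\sum_{\mu\in\Lambda}b_\mu\ot\eta^\mu(x).
\]
Each $\eta^\mu$ is a linear endomorphism of $V$ of degree $-\mu$, natural in $V$. Let $\Sigma$ be the set of $\mu$ for which this natural transformation is nonzero. By naturality, $\eta^\mu$ is determined by the elements $\eta^\mu(1_\lambda)\in1_{\lambda-\mu}\dotu1_\lambda$. These vanish unless $\mu$ is a difference of two degrees occurring in $\ff$. So $\Sigma$ is finite, and it is clearly nonempty.

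Let $\mu,\nu\in\Sigma$, and choose $x\in V_\lambda$ and $w\in W_{\lambda'}$ with $\eta^\mu(x)\neq0$ and $\eta^\nu(w)\neq0$. The tensor structure of $dE$ moves $b_\nu$ past homogeneous vectors, and multiplies it with $b_\mu$, at the cost of nonzero scalars. So, by monoidality of $\eta$, the component of $\eta^{\mu+\nu}(x\ot w)$ in $V_{\lambda-\mu}\ot W_{\lambda'-\nu}$ is a nonzero multiple of $\eta^\mu(x)\ot\eta^\nu(w)$. Hence $\mu+\nu\in\Sigma$.

The only finite nonempty subset of a lattice which is closed under addition is $\{0\}$. So $\eta=dE(\eta^0)$, and $\eta^0$ is a tensor automorphism of the identity. The first part now applies. Uniqueness holds because $dE$ is faithful.
\end{proof}

\subsection{The classification}

We first record the usual ribbon structure, in the present generality.

\begin{lemma}\label{lem:theta}
The category $\rep\dotu$ has a ribbon structure $\theta$ which acts on highest vectors of weight $\lambda$ by $q(\lambda,\lambda+2\rho)^{-1}$.
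\end{lemma}

\begin{proof}
Write the braiding \eqref{eq:c} as the flip composed with $\mathcal R=\sum \mathcal R'\ot \mathcal R''$, and let $u=\sum S(\mathcal R'')\mathcal R'$ be the Drinfeld element. Conjugation by $u$ is $S^2$, and the coproduct of $u$ is $(\mathcal R_{21}\mathcal R)^{-1}(u\ot u)$ \cite[\S 8.9]{EGNO}. By (L1), $\theta=K^{-1}u^{-1}$ is therefore a twist on both $\rep\dotu$ and $\rep G_q$. On a highest vector of weight $\lambda$ only the term $n=0$ of $\mathcal R$ contributes, and $u$ acts by $q(\lambda,\lambda)$. This gives the formula.

By Lemma~\ref{lem:aut}, $\theta^\dagger=z\theta$ for some character $z$. For dominant $\lambda$, the twist $\theta$ acts on $V(\lambda)$ by the scalar $q(\lambda,\lambda+2\rho)^{-1}$, so $\theta^\dagger$ acts on $V(\lambda)^*$ by this scalar. The module $V(\lambda)^*$ has a highest vector of weight $-w_0\lambda$. By Weyl invariance of $q$, the twist $\theta$ acts on it by the same scalar. So $z$ is trivial on all dominant weights, and $z=1$.
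\end{proof}

\begin{theorem}\label{thm:twists}
The twists on $\sD$ are in bijection with the characters $z$ of $X/Q$ such that $z|_\Lambda=K|_\Lambda$. The twist attached to $z$ acts on the underlying $\dotu$-modules by $z\theta$, and it is a ribbon structure if and only if $z^2=1$.
\end{theorem}

\begin{proof}
Let $\vartheta$ be a twist on $\sD$. Since $dE$ is braided, the maps $\vartheta_{dE(V)}\circ dE(\theta_V)^{-1}$ form a tensor automorphism of $dE$. By Lemma~\ref{lem:aut} there is a unique character $z$ of $X/Q'$ with $\vartheta_{dE(V)}=dE((z\theta)_V)$ for all $V$. It determines $\vartheta$, as every object of $\sD$ is a quotient of some $dE(V)$.

For $\mu\in\Lambda$, the twist $\theta$ acts on $k_\mu$ by $K(\mu)^{-1}$, while $\vartheta$ is the identity on $dE(k_\mu)\cong\one$. So $z|_\Lambda=K|_\Lambda$. If $l_\gamma=1$, then $\gamma\in\Lambda$ and $q_\gamma^2=1$, so that
\[
z(\gamma)=K(\gamma)=q_\gamma^{\langle\gamma^\vee,2\rho\rangle}=1 .
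\]
Thus $z$ is trivial on all of $Q$.

Conversely, let $z$ be a character of $X/Q$ with $z|_\Lambda=K|_\Lambda$. Then $z\theta$ is a twist on $\rep\dotu$ which is the identity on $B$. Since $B$ is transparent, $(z\theta)_{B\ot N}=1\ot(z\theta)_N$ for any $B$-module $N$. Naturality with respect to the action map shows that $(z\theta)_N$ is $B$-linear. So $z\theta$ defines a twist $\vartheta$ on $\sD$, and its associated character is $z$.

Finally, $(z\theta)^\dagger=z^{-1}\theta$ by Lemma~\ref{lem:theta}, and $dE$ preserves duals. So $\vartheta^\dagger$ is the twist attached to $z^{-1}$.
\end{proof}

\begin{corollary}\label{cor:exist}
The category $(\rep G_q)_\Pi$ admits a pivotal structure if and only if $K$ is trivial on $\Lambda\cap Q$. It admits a ribbon structure if and only if $K$ is trivial on $\Lambda\cap(Q+2X)$.
\end{corollary}

\begin{proof}
Necessity is clear from Theorem~\ref{thm:twists}. If $K$ is trivial on $\Lambda\cap Q$, then $K|_\Lambda$ defines a character of the image of $\Lambda$ in $X/Q$. This extends to $X/Q$ since $k^\times$ is divisible. If $K$ is trivial on $\Lambda\cap(Q+2X)$, then $K|_\Lambda$ defines a $\{\pm1\}$-valued character on a subspace of the $\mathbb{F}_2$-vector space $X/(Q+2X)$, and this extends as well.
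\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) were proved above, and (c) is Theorem~\ref{thm:twists}. Condition (M1) says that $\Lambda=X^{\M}$, which by (b) is non-degeneracy. Given (M1), Corollary~\ref{cor:exist} shows that (M2) is equivalent to the existence of a ribbon structure.
\end{proof}

\subsection{Uniqueness of the non-degenerate quotient}

The following is a counterpart of the uniqueness of modularizations in the semisimple theory \cite{Br}. Together with Theorems~\ref{thm:main} and~\ref{thm:equiv}, it proves Theorem~\ref{thm:intro2}.

\begin{theorem}\label{thm:unique}
Let $\Psi:\rep G_q\to\sN$ be a surjective braided tensor functor to a finite non-degenerate braided tensor category. Then $\Psi$ factors through a braided equivalence $(\rep G_q)_\Pi\simeq\sN$.
\end{theorem}

\begin{proof}
A surjective braided functor preserves transparent objects. So $\Psi$ restricts to a symmetric fiber functor $\rep\Pi\to\Vect\subset\sN$. Over an algebraically closed field any two such functors are isomorphic \cite{W}. Evaluation at the identity of $\Pi$ then gives an algebra map $\Psi\cO\to\one$, and we obtain a right exact braided monoidal functor
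\[
\bar\Psi:(\rep G_q)_\Pi\to\sN,\qquad N\mapsto\one\ot_{\Psi\cO}\Psi N,
\]
with $\bar\Psi(\cO\ot V)=\Psi V$. It commutes with duality, so it is exact, and it is surjective. When $\operatorname{char}k\neq2$ there is no braided tensor functor $\sVect\to\Vect$. Hence $(\rep G_q)_\Pi$ is non-degenerate, by Theorem~\ref{thm:main}(b).

Let $R$ be a projective generator of $(\rep G_q)_\Pi$. For an object $N$, let $m:N\to N\ot R\ot R^*$ be adjoint to $c^2_{N,R}-1$. The kernel of $m$ centralizes $R$. So it is transparent, and is a sum of copies of $\one$. Any map $\one\to\bar\Psi N$ is killed by $\bar\Psi(m)$, by naturality of the braiding. It therefore factors through $\bar\Psi(\ker m)$, and so comes from a map $\one\to N$. By rigidity $\bar\Psi$ is full, and like any tensor functor it is faithful.

A surjective tensor functor between finite tensor categories preserves projectives \cite[Theorem 6.1.16]{EGNO}. Every projective of $\sN$ is a subquotient, hence a summand, of a sum of copies of $\bar\Psi R$. So $\bar\Psi R$ is a projective generator with the same endomorphism algebra as $R$, and $\bar\Psi$ is an equivalence.
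\end{proof}

\section{The criterion for almost simple groups}

In this section $k=\mathbb{C}$. For almost simple $G$, normalize the invariant form so that short roots have square length $2$, and take
\[
q(\lambda,\mu)=\exp\big(2\pi i(\lambda,\mu)/\ell\big),\qquad\ell\geq1 .
\]
We write $v_2$ for the $2$-adic valuation, and put $a=v_2(\ell)$.

\subsection{The table}

\begin{theorem}\label{thm:table}
The category $(\rep G_q)_\Pi$ is degenerate exactly in the cases of the middle column below, and has no pivotal structure exactly in the cases of the last column. In all other cases, including all groups not listed, it is log-modular. It has a ribbon structure whenever it has a pivotal structure.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$G$ & degenerate & no pivotal structure\\\hline
$\SL_n/\mu_m$, $n$ even & $a=2v_2(m)-v_2(n)+1$ & $v_2(m)=v_2(n)$, $a\geq v_2(n)+2$\\
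$\Spin_{2n+1}$ & $a=v_2(n)\leq1$ & never\\
$\SO_{2n+1}$ & $a=2$ & $a\geq3$\\
$\Sp_{2n}$, $\SO_{2n}$ & $a=1$ & never\\
$\PSp_{2n}$ & $v_2(n)\le1$, $a=3-v_2(n)$ & $n\equiv1,2\ (4)$, $a\geq4-v_2(n)$\\
$\PSO_{2n}$ & $v_2(n)\le1$, $a=3-v_2(n)$ & $n\equiv2,3\ (4)$, $a\geq4-v_2(n)$\\
$\Spin_{2n}$, $n\equiv2\ (4)$ & $a=0$ & never\\
half-spin $D_n$, $n\equiv4\ (8)$ & $a=1$ & never\\
half-spin $D_n$, $n\equiv2\ (4)$ & $a\in\{0,2\}$ & $a\geq3$\\
$E_7$ simply-connected & $a=0$ & never\\
$E_7$ adjoint & $a=2$ & $a\geq3$
\end{tabular}
\end{center}

Here $n\geq2$ in types $B_n$ and $C_n$, and $n\geq4$ in type $D_n$.

\begin{proof}
Let $\#$ denote the dual lattice. We have $X^{\M}=X\cap\frac\ell2X^\#$. For $\mu\in X^{\M}$, the numbers $(\mu,\mu)$ and $(2\rho,\mu)$ lie in $\frac\ell2\Z$, and we must decide when they lie in $\ell\Z$. This is a $2$-adic question. So we tensor all lattices with $\Z_2$, and replace $\ell$ by $2^a$.

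\smallskip
\emph{Degeneracy.} Choose a Jordan decomposition $X=\bigoplus_jX_j$, an orthogonal sum in which the form on $X_j$ is $2^j$ times a unimodular form \cite[Chapter 15]{CS}. Call $j$ an \emph{odd scale} if $X_j$ contains a vector whose square length has valuation $j$. We have
\[
X^{\M}=\bigoplus_j2^{\max(0,a-1-j)}X_j .
\]
For $j\neq a-1$, the form on the $j$-th summand takes values in $2^a\Z_2$. So (M1) fails if and only if $a-1$ is an odd scale. It remains to list the odd scales.

In types $A_{n-1}$ with $n$ odd, $E_6$, $E_8$ and $G_2$, the root lattice is even with odd determinant, and there are none.

In type $A_{n-1}$ with $n$ even, and in type $E_7$, let $U$ be the root sublattice of type $A_{n-2}$, respectively $E_6$. It is even and unimodular over $\Z_2$. Let $\omega$ be the fundamental weight orthogonal to $U$. Then $X=U\oplus\Z_2m\omega$, where in type $E_7$ we put $m=1$ for the simply-connected group and $m=2$ for the adjoint group. We have $(\omega,\omega)=(n-1)/n$, respectively $3/2$. So the only odd scale is $2v_2(m)-v_2(n)$, respectively $2v_2(m)-1$.

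Let $D_n\subset\Z^n$ be the lattice of vectors with even coordinate sum. It is even, and the nonzero classes of $D_n^\#/D_n$ have square lengths $1$, $n/4$, $n/4$ modulo $2$. For odd $n$ this group is cyclic of order $4$, so the only odd scale of $D_n$ is $2$. For even $n$ it is $(\Z/2)^2$, so $D_n$ is the sum of an even unimodular lattice and a constituent of rank two and scale $1$. That scale is odd exactly when $n/4\notin\Z$. Passing to the dual lattice negates the odd scales.

This settles $\PSp_{2n}$ and $\PSO_{2n}$, where $X=D_n$, and $F_4$, where $X\cong D_4$. It also settles $\Spin_{2n}$, where $X=D_n^\#$, and $\Spin_{2n+1}$, where $X$ is $D_n^\#$ with the form doubled. For $\Sp_{2n}$ and $\SO_{2n}$ we have $X=\Z^n$, with odd scale $0$. For $\SO_{2n+1}$ the form on $\Z^n$ is doubled, and the odd scale is $1$.

For a half-spin group, $X$ is obtained from $D_n$ by adjoining a class of square length $n/4$. If $4\mid n$ then $X$ is unimodular, and it is odd exactly when $n\equiv4\bmod8$. If $n\equiv2\bmod4$, the scale $1$ constituent of $D_n$ has an orthogonal basis $e,e'$, and the two spinor classes are those of $e/2$ and $e'/2$. So the odd scales of $X$ are $-1$ and $1$. This gives the middle column.

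\smallskip
\emph{Pivotal and ribbon structures.} We show that $K$ is nontrivial on $\Lambda\cap Q$ in the cases of the last column, and is trivial on all of $\Lambda$ in the other cases. By Corollary~\ref{cor:exist} this completes the proof. If $\rho\in X$ then $K(\mu)=q(\rho,\mu)^2=1$ on $X^{\M}$. The groups with $\rho\notin X$ fall into two families.

The first consists of $\SL_n/\mu_m$ with $v_2(m)=v_2(n)\geq1$, adjoint $E_7$, and $\SO_{2n+1}$. Here, over $\Z_2$,
\[
X=Q=U\oplus\bigoplus_i\Z_2e_i,\qquad v_2\big((e_i,e_i)\big)=v_2\big((2\rho,e_i)\big)=j,
\]
with $j=v_2(n)$, $1$, $1$ respectively. In the first two cases there is a single vector $e_1=m\omega$, and $(2\rho,\omega)$ is $n-1$, respectively $27$. In the third case $U=0$ and the $e_i$ are the positive short roots. Since $(2\rho,Q)\subset2\Z_2$, the character $K$ is trivial on $U\cap X^{\M}$. The other generators $2^{\max(0,a-1-j)}e_i$ of $X^{\M}$ pair with $2\rho$ to give elements of valuation $\max(j,a-1)$. So on $X^{\M}$ the character $K$ is trivial for $a\leq j$. It equals $\mu\mapsto q(\mu,\mu)$ for $a=j+1$, and so is trivial on $\Lambda$. It is nontrivial for $a\geq j+2$, in which case $\Lambda=X^{\M}\subset Q$.

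The second family consists of $\PSp_{2n}$ with $n\equiv1,2$, of $\PSO_{2n}$ with $n\equiv2,3$, and of the half-spin groups with $n\equiv2$, all modulo $4$. Here $Q=D_n$ and $\rho\in\Z^n\setminus D_n$. Write $\mu\in X^{\M}$ as $2^{a-1}y$, with $y\in X^\#\subset D_n^\#$. Then $K(\mu)\neq1$ if and only if $(\rho,y)\notin\Z_2$, that is, if and only if $y\notin\Z_2^n$. For such $y$, the square length $(y,y)$ has valuation $v_2(n)-2$. So $\mu\in\Lambda$ forces $2(a-1)+v_2(n)-2\geq a$, that is, $a\geq4-v_2(n)$. Conversely, suppose that this inequality holds. Since $X$ does not contain $\Z_2^n$, there is a vector $y\in X^\#\setminus\Z_2^n$. As $a\geq3$, the vector $\mu=2^{a-1}y$ lies in $4D_n^\#\subset Q$. It lies in $\Lambda$, and $K(\mu)\neq1$.
\end{proof}

\begin{remark}
Conditions (M1) and (M2) depend only on the $2$-primary part of $q$. So the table is unchanged when $q$ is reduced to a field of odd characteristic.
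\end{remark}

\begin{remark}
For $\ell\equiv2\bmod4$ in types $B$ and $C$, the table has exceptions to \cite[Lemma 3.2(1)]{N1}, which asserts (M1) for all simply-connected groups at even order. For instance, for $\Sp_{2n}$ the weight $\mu=(\ell/2,0,\dots,0)$ lies in $X^{\M}$ and has $q(\mu,\mu)=-1$. These cases are excluded by the hypotheses of the modularity theorem in \cite{N2}.
\end{remark}

\subsection{Some remarks on $\PGL_2$ and $\GL_n$}

For $\PGL_2$ the table shows three behaviors. The category is log-modular if $4\nmid\ell$. It is ribbon with M\"uger center $\sVect$ if $\ell\equiv4\bmod8$. If $8\mid\ell$ it is non-degenerate and has no pivotal structure at all. In the last two cases $\rep(\PGL_2)_q$ has no log-modular braided quotient, by Theorem~\ref{thm:intro2}.

Beyond almost simple groups, a pivotal structure no longer guarantees a ribbon structure. Take $G=\GL_n$ and $q(\lambda,\mu)=\xi^{\lambda\cdot\mu}$ on $X=\Z^n$, where $\xi$ has order $2l$ and $l$ is even. Then $X^{\M}=\Lambda=l\Z^n$, so the category is non-degenerate. The character $K$ takes the value $(-1)^{n-1}$ on $l$ times each standard basis vector, and the characters of $X/Q\cong\Z$ are the scalars $z\in\mathbb{C}^\times$. By Theorem~\ref{thm:main}(c) there are exactly $l$ pivotal structures, given by the solutions of $z^l=(-1)^{n-1}$. Two of them are ribbon if $n$ is odd, and none is ribbon if $n$ is even.

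\end{document}
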